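\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\remark{{\medskip\noindent\bf Remark:\hspace{0.5em}}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\gives}{\rightsquigarrow}

\begin{document}

\title{Dual Gabor windows, weighted Lebesgue spaces, and the exact loss of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much decay the canonical dual $\gamma$ of a Gabor frame $(g,a,b)$ inherits from $g$, when decay is measured in a weighted space $L^p_w$, $1\le p<\infty$, and only the frame property is assumed. For an unbounded weight, membership in $L^p_w$ is inherited if and only if $p=2$ and $w$ is doubling. For $p=1$ it is never inherited, so Strohmer's theorem on dual windows in $L^1_w$ is false as stated. We prove its sharp replacement, for all lattice parameters. For power weights we find all $(p,s,t)$, endpoints included, such that $g\in L^p_s$ forces $\gamma\in L^p_t$. The answer depends on the arithmetic of the lattice: in $L^1$ exactly half a power is lost if $ab$ is rational, and exactly one power if $ab$ is irrational. For the weights $e^{\lambda|x|^\beta}$ the exponent $\beta$ drops to exactly $\beta/(1+\beta)$. The $L^2$ result holds for every lattice in $\R^{2d}$ and shows that the dual and the tight window inherit Sobolev regularity of every order.
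\end{abstract}

\section{Introduction}

A Gabor expansion uses two windows, one for analysis and one for synthesis, and it is local only if both of them decay. Usually one window is chosen and the other is computed by inverting an operator. One then needs to know what this inversion does to the decay.

Write $T_yf(x)=f(x-y)$ and $M_\xi f(x)=e^{2\pi i\xi x}f(x)$. For $g\in L^2(\R)$ and $a,b>0$ put $g_{na,mb}=M_{mb}T_{na}g$. The triple $(g,a,b)$ generates a {\em Gabor frame} with bounds $A,B>0$ if the {\em frame operator}
$$Sf=\sum_{n,m\in\Z}\langle f,g_{na,mb}\rangle\, g_{na,mb}$$
satisfies $AI\le S\le BI$ on $L^2(\R)$. This is possible only for $ab\le1$, which we always assume. The canonical {\em dual window} and {\em tight window} are
$$\gamma=S^{-1}g,\qquad \tilde g=S^{-1/2}g .$$
Both generate Gabor frames, and every window of a Gabor frame is a bounded function. We refer to \cite{Gro01} for this background.

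Section~\ref{s:results} reviews what is known about the decay of $\gamma$ and states our results. In Section~\ref{s:l2} we approximate the frame operator by band operators and settle the case $p=2$. Section~\ref{s:lp} carries the argument over to $p\ne2$ by means of Schatten norms. In Section~\ref{s:laurent} we construct frames with slowly decaying duals on every lattice. Section~\ref{s:irr} shows that irrational lattices admit still worse duals, and completes the classification.

\bigskip
We use the following notation. A {\em weight} is a continuous even function $w\ge1$ which is nondecreasing on $[0,\infty)$ and satisfies $w(x+y)\le w(x)w(y)$. It is {\em doubling} if $w(2x)\le Cw(x)$. The space $L^p_w$ has the norm $\|f\|_{p,w}=\|fw\|_p$, and we write $L^p_s$ when $w(x)=(1+|x|)^s$. Throughout, $1\le p<\infty$ and
$$\delta=\Big|\frac1p-\frac12\Big|,\qquad
\Delta=\begin{cases}\delta&\text{if }ab\in\Q,\\ 2\delta&\text{if }ab\notin\Q.\end{cases}$$
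For fixed $a,b$, the notation
$$L^p_w\gives L^p_v$$
means that $\gamma\in L^p_v$ whenever $g\in L^p_w$ and $(g,a,b)$ generates a Gabor frame. The indicator function of a set $F$ is $\chi_F$. A {\em contraction} is an operator of norm at most one on $L^2$ or $\ell^2$.

\section{Window decay and the dual frame}\label{s:results}

Which decay conditions pass from $g$ to $\gamma$? The results closest to ours are the following. A weight satisfies the {\em GRS-condition} if $w(n)^{1/n}\to1$.

\noindent
(i) Pointwise exponential decay is inherited, with a smaller rate \cite{BJ00}. So is pointwise decay of polynomial order $s>1$, by Jaffard's theorem \cite{Jaf90}; see \cite[Section 3]{Str00}.\\
(ii) Strohmer \cite[Theorem 3.4]{Str00} asserts that $L^1_w\gives L^1_w$ if $ab$ is rational and $w$ satisfies the GRS-condition.\\
(iii) For GRS-weights and all $a,b$, the modulation space $M^1_w$ is inherited by a theorem of Gr\"ochenig and Leinert \cite{GL04}, and the amalgam space $W(L^\infty,\ell^1_w)$ by a theorem of Krishtal and Okoudjou \cite{KO08}. Both spaces are much smaller than $L^1_w$.\\
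(iv) Lee, Philipp and Voigtlaender \cite{LPV21} proved that $L^2_{1+|x|}$, the Sobolev space $H^1$, and their intersection are inherited, for every lattice in $\R^{2d}$.

It turns out that (ii) fails, and that the loss of decay can be computed. We begin with power weights. If $p\ge2$ and $t=0$, then $\gamma\in L^2\cap L^\infty\subset L^p_t$ for every frame. The next theorem decides all other cases.

\begin{theorem}\label{th:power}
Let $s,t\ge0$, with $t>0$ if $p\ge2$.\\
(i) If $ab$ is rational, then $L^p_s\gives L^p_t$ if and only if $t\le s-\delta$.\\
(ii) If $ab$ is irrational, then $L^p_s\gives L^p_t$ if and only if $t\le s-2\delta$ or $t<t_0$, where
$$t_0=\frac{ps}2-\delta\quad(p\le2),\qquad t_0=\frac2p\,(s-\delta)\quad(p\ge2).$$
In particular, $L^1_s\gives L^1_t$ holds exactly for $t\le s-\frac12$ if $ab$ is rational, and exactly for $t\le s-1$ if $ab$ is irrational.
\end{theorem}

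For general weights $w,v$, and for $\alpha\ge0$, $\eps>0$, consider the condition
$$\mathrm C(\alpha,\eps):\qquad \sup_{x\ge1,\ n\in\N}\ \frac{x^\alpha\,v(nx)}{e^{\eps n}\,w(x)}<\infty .$$

\begin{theorem}\label{th:general}
(i) Let $g\in L^p_w$ generate a Gabor frame with bounds $A,B$. If $p>2$, assume also that $v(xy)\ge c\,y^\eta v(x)$ for some $c,\eta>0$ and all $x,y\ge1$. There is an $\eps>0$, depending only on $B/A$, such that $\mathrm C(\Delta,\eps)$ implies $\gamma,\tilde g\in L^p_v$.\\
(ii) Conversely, let $L^p_w\gives L^p_v$. Then $\mathrm C(0,\eps)$ holds for all $\eps>0$. If $p<2$, then $\mathrm C(\alpha,\eps)$ holds for all $\alpha<\delta$ and $\eps>0$.
\end{theorem}

Thus $L^2_w\gives L^2_v$ if and only if $\mathrm C(0,\eps)$ holds for all $\eps>0$. In the setting of \cite{Str00}, where $p=1$ and $ab\in\Q$, the sufficient and the necessary condition differ by an arbitrarily small power of $x$. Two consequences hold for all $a,b$.

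\begin{corollary}\label{cor:noloss}
We have $L^p_w\gives L^p_w$ if and only if either $p=2$ and $w$ is doubling, or $p>2$ and $w$ is bounded. In particular, for every weight $w$ and all $a,b$ there is a Gabor frame with $g\in L^1_w$ and $\gamma\notin L^1_w$.
\end{corollary}

\begin{corollary}\label{cor:subexp}
Let $w(x)=e^{\lambda|x|^\beta}$ and $v_\mu(x)=e^{\mu|x|^{\beta/(1+\beta)}}$, where $\lambda>0$ and $0<\beta\le1$. If $g\in L^p_w$ generates a Gabor frame, then $\gamma,\tilde g\in L^p_{v_\mu}$ for some $\mu>0$ depending only on $\lambda$ and $B/A$. On the other hand, $L^p_w\gives L^p_{v_\mu}$ fails for every fixed $\mu>0$.
\end{corollary}

Hence the exponent $\beta/(1+\beta)$ cannot be raised. For instance, exponential decay of $g$ in the mean gives only the rate $e^{-\mu\sqrt{|x|}}$ for $\gamma$, in contrast with the pointwise result in (i) above.

\remark
The proof in \cite{Str00} applies Wiener's lemma to a family of block Laurent operators depending on a point of the line. For $g\in L^1_w$, the norms of these operators in the Wiener algebra need not be bounded, and one has no integrable bound for the norms of their inverses. Our counterexamples exploit this. The conclusion of \cite{Str00} is correct under the stronger hypothesis $g\in W(L^\infty,\ell^1_w)$, by \cite{KO08}.

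\section{Band approximation and decay in $L^2_w$}\label{s:l2}

In this section $\Lambda$ is an arbitrary lattice in $\R^{2d}$ and $\pi(x,\xi)=M_\xi T_x$. Frames $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ and the windows $\gamma,\tilde g$ are defined as before. We write $|x|$ for the maximum norm on $\R^d$ and evaluate weights at $|x|$.

\begin{theorem}\label{th:l2}
Let $g\in L^2_w(\R^d)$ generate a Gabor frame over $\Lambda$ with bounds $A,B$. There is an $\eps>0$, depending only on $d$ and $B/A$, such that $\mathrm C(0,\eps)$ implies $\gamma,\tilde g\in L^2_v(\R^d)$. In particular, $\gamma$ and $\tilde g$ inherit membership in $L^2_w$ for every doubling weight, and in $H^s(\R^d)$ for every $s\ge0$.
\end{theorem}

The case $s=1$ is the theorem of \cite{LPV21}. We need some preparation, which will also serve in Section~\ref{s:lp}.

Let $\B$ be the space of $h\in L^2$ for which $f\mapsto\{\langle f,\pi(\lambda)h\rangle\}_{\lambda\in\Lambda}$ is bounded from $L^2$ to $\ell^2$, and let $\|h\|_\B$ be the norm of this map. Modulations are isometries of $\B$, and $\|Yh\|_\B\le\|Y\|\|h\|_\B$ if $Y$ commutes with $\pi(\Lambda)$. For $f,h\in\B$ put
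$$S_{f,h}\,y=\sum_{\lambda\in\Lambda}\langle y,\pi(\lambda)h\rangle\,\pi(\lambda)f .$$
We use two standard facts about the adjoint lattice $\Lambda^\circ$; see \cite{Jan95,DLL95,RS97} and, for general lattices, \cite[Section 2]{LPV21}. The norm of $\B$ formed with $\Lambda^\circ$ equals $\operatorname{vol}(\Lambda)^{1/2}\|\cdot\|_\B$, and
$$S_{u,f}\,y=\operatorname{vol}(\Lambda)^{-1}\sum_{\mu\in\Lambda^\circ}\langle u,\pi(\mu)f\rangle\,\pi(\mu)y,\qquad u,f,y\in\B .$$
They give the first of the estimates
\begin{equation}\label{slots}
\|S_{u,f}\,y\|_2\le\|u\|_2\|f\|_\B\|y\|_\B,\qquad \|S_{f,u}\,y\|_2\le\|u\|_2\|f\|_\B\|y\|_\B .
\end{equation}
The second follows from $|\langle y,\pi(\lambda)u\rangle|=|\langle u,\pi(-\lambda)y\rangle|$. These estimates also underlie \cite{LPV21}.

After rescaling $g$ we may assume $A<B=1$. With $E=I-S$ we have
$$\gamma=\sum_{n\ge0}E^ng,\qquad \tilde g=\sum_{n\ge0}4^{-n}\binom{2n}{n}E^ng .$$
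So both windows lie in $L^p_v$ as soon as
\begin{equation}\label{goal}
\sum_{n\ge0}\|E^ng\|_{p,v}<\infty .
\end{equation}
Combining such a series with band approximation is a familiar idea \cite{DMS84,Jaf90,GK10}. In our situation, however, the truncations of $g$ need not converge in $\B$, and they need not generate frames. We therefore truncate $E$ separately, in a way that almost preserves its norm.

Fix $\theta\in(0,1)$ so small that
$$\kappa_0=\Big(\frac{1+\theta}{1-\theta}\Big)^d\le2,\qquad q=\kappa_0(1-A)<1,$$
and fix an integer $c_0\ge2/\theta^2$. Put
$$\phi(x)=\prod_{i=1}^d\frac{(1-|x_i|)_+-(\theta-|x_i|)_+}{1-\theta}.$$
Then $0\le\phi\le1$, $\phi=1$ for $|x|\le\theta$, and $\phi=0$ for $|x|\ge1$. Since the Fej\'er kernel is nonnegative, $\phi(x)=\int\kappa(\xi)e^{2\pi i\xi\cdot x}d\xi$ with $\|\kappa\|_1\le\kappa_0$.

\begin{lemma}\label{lem:band}
Let $n\ge0$, $R>0$ and $\rho=R/(n+1)$. There are a decomposition $g=g'+u$ and functions $y_0,\dots,y_{n-1}$ with the following properties.\\
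(i) $g'$ and the $y_i$ have compact support, $\|g'\|_\B\le2$, and $\|y_i\|_\B\le2q^{n-1-i}$.\\
(ii) $|u|\le|g|$, and $u(x)=0$ for $|x|\le\rho/c_0$.\\
(iii) With $D=S_{u,g'}+S_{g,u}$, the function $E^ng$ coincides on $\{|x|>R\}$ with
\begin{equation}\label{h}
h=E^nu-\sum_{i=0}^{n-1}E^i\Big(Dy_i-\int\kappa(\xi)\,M_{\xi/\rho}DM_{-\xi/\rho}\,y_i\,d\xi\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $g'(x)=\phi(2x/(\theta\rho))g(x)$ and $u=g-g'$. Then (ii) holds, and $g'$ is supported in $\{|x|\le\theta\rho/2\}$. As $g'$ is an average of modulations of $g$, we have $\|g'\|_\B\le\kappa_0\le2$.

For a bounded operator $Y$ define
$$\cA(Y)=\int\kappa(\xi)\,M_{\xi/\rho}YM_{-\xi/\rho}\,d\xi .$$
We have $\cA(I)=I$. If $Y$ has finite rank, $\cA$ multiplies its kernel by $\phi((x-y)/\rho)$. Frame operators are bounded strong limits of their partial sums. It follows that $\cA(S_{g',g'})=S_{g',g'}$, and that $E'=\cA(E)$ enlarges supports by at most $\rho$. Moreover, $E'$ commutes with $\pi(\Lambda)$ and $\|E'\|\le q$. Hence the functions $y_i=(E')^{n-1-i}g'$ satisfy (i), and $(E')^ng'$ is supported in $\{|x|\le R\}$.

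Since $S-S_{g',g'}=D$, we have $E-E'=-(D-\cA(D))$. Therefore
$$E^ng-(E')^ng'=E^nu+\sum_{i=0}^{n-1}E^i(E-E')y_i=h. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:l2}]
By \eqref{slots}, $\|Dy\|_2\le3\|u\|_2\|y\|_\B$. So \eqref{h} gives $\|h\|_2\le C(n+1)q^n\|u\|_2$, and
$$\int_{|x|>R}|E^ng|^2\le C(n+1)^2q^{2n}\int_{c_0(n+1)|x|>R}|g|^2\qquad(R>0).$$
Integrate this against the measure $d(v^2)(R)$ and add the trivial bound for $v(0)^2\|E^ng\|_2^2$. Using $\mathrm C(0,\eps)$ we obtain
$$\|E^ng\|_{2,v}\le C(n+1)q^n\big\|v\big(c_0(n+1)\,\cdot\,\big)g\big\|_2\le C(n+1)q^ne^{\eps c_0(n+1)}\|g\|_{2,w}.$$
This proves \eqref{goal} if $qe^{\eps c_0}<1$.

A doubling weight satisfies $w(nx)\le Cn^Kw(x)$ for some $K$, so we may take $v=w$. The statement on $H^s$ follows by the Fourier transform, which maps frames over $\Lambda$ to frames over a rotated lattice.
\end{proof}

\section{Schatten norms and decay in $L^p_w$}\label{s:lp}

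We return to $\Lambda=a\Z\times b\Z$ and let $p\ne2$. The norm of $L^p$ is not stable under the operators in \eqref{h}. We replace it by a seminorm that is stable, and pay for the passage between the two. The use of an operator ideal norm together with operator norm bounds follows the pattern of noncommutative composition estimates, as in \cite{McD23}.

For $\tau\in I_b=[0,1/b)$ consider the matrices of Ron and Shen \cite{RS97},
$$P_h(\tau)=b^{-1/2}\big(h(\tau+x-y)\big)_{x\in b^{-1}\Z,\ y\in a\Z}.$$
Identify $f\in L^2(\R)$ with the family of sequences $\{f(\tau+x)\}_{x\in b^{-1}\Z}$. Parseval's identity in the modulation index shows that $S_{f,h}$ acts on these sequences by $P_f(\tau)P_h(\tau)^*$. Consequently
\begin{equation}\label{fibre}
\|h\|_\B=\operatorname*{ess\,sup}_\tau\|P_h(\tau)\|,\qquad P_{S_{f,h}y}=P_fP_h^*P_y .
\end{equation}
In particular $\|h\|_\infty\le b^{1/2}\|h\|_\B$.

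Let $X(\tau)$ be a measurable family of matrices whose rows and columns are each indexed by $a\Z$ or by $b^{-1}\Z$. Put $\|X\|=\operatorname{ess\,sup}\|X(\tau)\|$. Let $Q_L$ be the projection onto the indices in $[-L,L]$, and let $\cS_\sigma$ be the Schatten class. Take $\sigma=2$ if $ab$ is rational, and $\sigma=p$ otherwise. For $L\ge1$ define
$$\cN_L(X)=L^{-1/\sigma}\Big(\int_{I_b}\|X(\tau)Q_L\|_{\cS_\sigma}^p\,d\tau\Big)^{1/p},\qquad \cN(X)=\limsup_{L\to\infty}\cN_L(X).$$
These are seminorms, and $\cN_L(X)\le C\|X\|$. If the entries of $Z$ vanish whenever $|x-y|>R$, then $ZQ_L=Q_{L+R}ZQ_L$. Hence
\begin{equation}\label{ideal}
\cN(YXZ)\le\|Y\|\,\cN(X)\,\|Z\|\qquad\text{for banded }Z\text{ and arbitrary }Y .
\end{equation}

Put $(\Delta_+,\Delta_-)=(\Delta,0)$ if $p>2$, and $(\Delta_+,\Delta_-)=(0,\Delta)$ if $p<2$.

\begin{lemma}\label{lem:compare}
Let $R,L\ge1$.\\
(i) If $h\in L^p$ is supported in $[-R,R]$, then $\cN_L(P_h)+\cN_L(P_h^*)\le CR^{\Delta_+}\|h\|_p$.\\
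(ii) If $h\in\B$, then $\|h\chi_{[-R,R]}\|_p\le CR^{\Delta_-}\cN(P_h)$.
\end{lemma}

\begin{proof}
First let $ab$ be irrational. Write $\|X\|_{\ell^p}$ for the $\ell^p$ norm of the entries of $X$. Let $X_\Omega$ be the restriction of $X$ to a set $\Omega$ having at most $m$ positions in each row and each column. Then
\begin{align*}
\|X\|_{\ell^p}&\le\|X\|_{\cS_p},& \|X_\Omega\|_{\cS_p}&\le m^{2\delta}\|X\|_{\ell^p}&&(p\ge2),\\
\|X\|_{\cS_p}&\le\|X\|_{\ell^p},& \|X_\Omega\|_{\ell^p}&\le m^{2\delta}\|X\|_{\cS_p}&&(p\le2).
\end{align*}
Indeed, the first line is clear for $p=2$, holds for $p=\infty$ by Schur's test, and follows in between by interpolation. The second line is its dual. Now
$$\int_{I_b}\|P_h(\tau)Q_L\|_{\ell^p}^p\,d\tau\asymp L\|h\|_p^p,\qquad \int_{I_b}\|P_h(\tau)^*Q_L\|_{\ell^p}^p\,d\tau\le CL\|h\|_p^p .$$
Multiplying $h$ by $\chi_{[-R,R]}$ restricts $P_h(\tau)$ to a set $\Omega$ with $m\le CR$. Both assertions follow.

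Now let $ab$ be rational. Put $H(\tau)^2=\sum_{x\in b^{-1}\Z}|h(\tau+x)|^2$. Then
$$\|P_h(\tau)Q_L\|_{\cS_2}^2=b^{-1}\sum_{y\in a\Z,\ |y|\le L}H(\tau-y)^2 .$$
The function $H$ has period $1/b$, and $a\Z$ meets only finitely many classes modulo $1/b$, each with positive density. Hence
$$\cN_L(P_h)\le C\|H\|_{L^p(I_b)},\qquad \|H\|_{L^p(I_b)}\le C\cN(P_h).$$
In the same way $\cN_L(P_h^*)\le C\|H'\|_{L^p(0,a)}$, where $H'$ is formed with $a\Z$ in place of $b^{-1}\Z$. It remains to compare the $\ell^2$ and $\ell^p$ norms of sequences with at most $CR$ nonzero terms. This costs a factor $CR^\delta$ in (i) if $p>2$, and in (ii) if $p<2$, and nothing otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}(i)]
The case $p=2$ is contained in Theorem~\ref{th:l2}. Let $p\ne2$, take $u$ and $h$ from Lemma~\ref{lem:band}, and put $\nu=\cN(P_u)+\cN(P_u^*)$. If $y\in\B$ has compact support, then $P_y$ is banded, and so is $P_{g'}$. By \eqref{fibre} and \eqref{ideal},
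$$\cN(P_{Dy})\le\cN(P_uP_{g'}^*P_y)+\cN(P_gP_u^*P_y)\le2\nu\|y\|_\B .$$
Also $\cN(P_{Ef})\le q\,\cN(P_f)$. Modulating $f$ multiplies $P_f$ on both sides by diagonal unitaries, so it does not change $\cN(P_f)$. Minkowski's integral inequality holds for each $\cN_L$. It passes to $\cN$ by Fatou's lemma, because the integrand in \eqref{h} is $\kappa(\xi)$ times a bounded family in $\B$. We conclude that
\begin{equation}\label{Nh}
\cN(P_h)\le C(n+1)q^n\,\nu .
\end{equation}

Let $F_{-1}=[-1,1]$ and $F_j=\{2^j<|x|\le2^{j+1}\}$ for $j\ge0$. Put $a_j=\|g\chi_{F_j}\|_p$. Let $m$ be the least integer with $2^m\ge c_0(n+1)$, and take $R=2^k$ with $k\ge0$. Then $u$ vanishes on $F_j$ for $j<k-m$. Apply Lemma~\ref{lem:compare}(i) to each $u\chi_{F_j}$; the bounds are uniform in $L$, so they can be summed. With \eqref{Nh} and Lemma~\ref{lem:compare}(ii) this gives
$$\|\chi_{F_k}E^ng\|_p\le C(n+1)q^n\,2^{k\Delta_-}\sum_{j\ge\max(-1,\,k-m)}2^{j\Delta_+}a_j .$$

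Set $V_k=2^{k\Delta_-}v(2^{k+1})$. There is an $\eta>0$ with $V_k\le C2^{-\eta(l-k)}V_l$ for $l\ge k\ge0$. For $p<2$ this holds because $\Delta_->0$, and for $p>2$ by the assumption on $v$. We use it with $l=j+m$ and apply Young's convolution inequality:
$$\|\chi_{\{|x|>1\}}E^ng\|_{p,v}\le C(n+1)q^n\,\big\|\{V_{j+m}2^{j\Delta_+}a_j\}_{j\ge-1}\big\|_{\ell^p}.$$
By $\mathrm C(\Delta,\eps)$, and since $2^m\le2c_0(n+1)$,
$$V_{j+m}2^{j\Delta_+}=2^{m\Delta_-}\,2^{j\Delta}\,v(2^{m+1}2^j)\le C(n+1)^{\Delta}e^{4c_0\eps(n+1)}\inf_{F_j}w .$$
On $F_{-1}$ we use $\|E^ng\|_\infty\le Cq^n$. Altogether, \eqref{goal} holds if $qe^{4c_0\eps}<1$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:power}]
If $t\le s-\Delta$, the power weights satisfy $\mathrm C(\Delta,\eps)$ for all $\eps>0$, and Theorem~\ref{th:general}(i) applies.

Let $t<t_0$. If $p\le2$, then $g\in L^p_s\cap L^\infty\subset L^2_{ps/2}$. By Theorem~\ref{th:l2} and H\"older's inequality, $\gamma\in L^2_{ps/2}\subset L^p_t$. If $p>2$, then $g\in L^p_s\subset L^2_{pt/2}$ by H\"older's inequality, and so $\gamma\in L^2_{pt/2}\cap L^\infty\subset L^p_t$.
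\end{proof}

\section{Laurent operators and slowly decaying duals}\label{s:laurent}

We now show that a decay theorem for dual windows forces a {\em linear} bound for inverses. Let $\ell$ be the least positive element of $a\Z\cap b^{-1}\Z$ if $ab$ is rational, and let $\ell=1/b$ otherwise. For a power series $f=\sum f_kz^k$ and an $N\times N$ matrix $X$ put
$$[f]_w=\sum_k|f_k|^pw(k\ell)^p,\qquad [X]_w=\frac1N\sum_{x,y=0}^{N-1}|X_{xy}|^p\,w\big((x-y)\ell\big)^p .$$

\begin{lemma}\label{lem:transfer}
Assume $L^p_w\gives L^p_v$, and let $0<r<1$. There is a constant $C$ with the following properties.\\
(i) $[(1-rf)^{-1}]_v\le C(1+[f]_w)$ for all polynomials $f$ with $\max_{|z|=1}|f(z)|\le1$.\\
(ii) If $ab$ is irrational, $[(I-rX)^{-1}]_v\le C(1+[X]_w)$ for all contractions $X$ of any finite size.
\end{lemma}

\begin{proof}
Since $a\le1/b$, the window $g_0=b^{1/2}\chi_{[0,a)}$ has frame operator $I$. Let $X=\sum_km_kT_{k\ell}$ be a contraction on $L^2(\R)$ whose coefficients $m_k$ are $a$-periodic functions. Then $X$ commutes with $T_a$ and $M_b$. So $g=(I-rX^*)g_0$ has frame operator $(I-rX^*)(I-rX)$. It generates a frame, and its dual window is
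$$\gamma=(I-rX)^{-1}g_0 .$$
Let $\mu$ be normalized Lebesgue measure on $\R/a\Z$. The intervals $[k\ell,k\ell+a)$ are disjoint, so
$$\|Xg_0\|_{p,w}^p\asymp\|X^*g_0\|_{p,w}^p\asymp\langle X\rangle_w:=\sum_kw(k\ell)^p\int|m_k|^p\,d\mu .$$
The same formula applies to $(I-rX)^{-1}$. Supposing that the lemma fails, it therefore suffices to construct $X$ with $\langle X\rangle_w<\infty$ and $\langle(I-rX)^{-1}\rangle_v=\infty$.

Let $ab$ be rational. Choose polynomials $f_i$, $i\ge1$, bounded by one, with $[(1-rf_i)^{-1}]_v\ge2^i(1+[f_i]_w)$. Choose disjoint $a$-periodic sets $G_i$ with $\mu(G_i)=2^{-i}/(1+[f_i]_w)$. Multiplication by $\chi_{G_i}$ commutes with $T_\ell$, so $X=\sum_i\chi_{G_i}f_i(T_\ell)$ is a contraction. It satisfies
$$\langle X\rangle_w=\sum_i\mu(G_i)[f_i]_w<\infty,\qquad \langle(I-rX)^{-1}\rangle_v\ge\sum_i\mu(G_i)[(1-rf_i)^{-1}]_v=\infty .$$

Let $ab$ be irrational, and suppose that (ii) fails. Put $\eps_1=1/4$. Given $\eps_i$, choose a contraction $X_i$, of size $N_i$ say, with $[(I-rX_i)^{-1}]_v\ge(1+[X_i]_w)/\eps_i$, and set
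$$\mu_i=\frac{\eps_i}{1+[X_i]_w},\qquad \eps_{i+1}=\frac{\mu_i}{4N_i^2}.$$
Translation by $\ell$ is an irrational rotation of $\R/a\Z$. By Rokhlin's lemma \cite{Hal56}, for every $N$ there is a set $G$ whose translates $G+k\ell$, $0\le k<N$, are disjoint and have total measure at least $1/2$. We call their union a tower of height $N$ with base $G$. Shrinking the base, we obtain towers of height $N_i$ and measure $\mu_i$, with bases $G_i$.

Remove from $G_i$ all $\tau$ such that one of the points $\tau+k\ell$, $0\le k<N_i$, lies in a tower of larger index. The removed set has measure at most $N_i\sum_{j>i}\mu_j\le\mu_i/(2N_i)$. The towers over the reduced bases $G_i'$ are thus pairwise disjoint and have measures $\mu_i'\in[\mu_i/2,\mu_i]$. Define
$$(Xf)(\tau+x\ell)=\sum_{y=0}^{N_i-1}(X_i)_{xy}f(\tau+y\ell)\qquad(\tau\in G_i'+a\Z,\ 0\le x<N_i),$$
and $Xf=0$ outside the towers. This is a contraction of the required form, and
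$$\langle X\rangle_w=\sum_i\mu_i'[X_i]_w\le\sum_i\eps_i<\infty,\qquad \langle(I-rX)^{-1}\rangle_v\ge\sum_i\mu_i'[(I-rX_i)^{-1}]_v=\infty .$$
This proves (ii).

To deduce (i) for irrational $ab$, let $X$ be the $N\times N$ lower triangular Toeplitz matrix of $f$. It is a contraction with $[X]_w\le[f]_w$, and $(I-rX)^{-1}$ is the Toeplitz matrix of $(1-rf)^{-1}$. Now let $N\to\infty$ in (ii).
\end{proof}

We test (i) on products of Rudin--Shapiro polynomials. Products of this kind are classical in the converse to the Wiener--L\'evy theorem \cite{Kat04}; for the related failure of norm control in Wiener's lemma see \cite{Nik99}. If $m$ is a power of two, the normalized Rudin--Shapiro polynomial $\varrho_m$ has degree $m-1$, has coefficients $\pm(2m)^{-1/2}$, and is bounded by one on the unit circle.

\begin{proof}[Proof of Theorem~\ref{th:general}(ii)]
Let $K\ge1$, and let $u_0,\dots,u_K$ be polynomials bounded by one. For $|\zeta_i|=1$ put
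$$f=r\zeta_0u_0+\frac{1-r}{K}\sum_{i=1}^K\zeta_iu_i .$$
The coefficient of $\zeta_0^n\zeta_1\cdots\zeta_K$ in $(1-rf)^{-1}$ is
$$\frac{(n+K)!}{n!}\,r^{2n+K}\Big(\frac{1-r}K\Big)^Ku_0^nu_1\cdots u_K .$$
We extract it by integrating over the $\zeta_i$. By convexity of $[\,\cdot\,]_v$ and Lemma~\ref{lem:transfer}(i), with $r$ close to one, we get for all $\eps>0$ and $n\ge0$
\begin{equation}\label{product}
[u_0^nu_1\cdots u_K]_v\le C_{K,\eps}\,e^{\eps n}\big(1+\max_i[u_i]_w\big).
\end{equation}

Given $x\ge1$, put $k=\lceil x/\ell\rceil$ and $u_0=z^k$, and note that $w(k\ell)\le Cw(x)$. The choice $K=1$, $u_1=1$ gives $\mathrm C(0,\eps)$.

Now let $p<2$. Let $m$ be the largest power of two with $m^K\le k$, and put $u_i(z)=\varrho_m(z^{m^{i-1}})$ for $1\le i\le K$. The product $u_1\cdots u_K$ has $m^K$ coefficients of modulus $(2m)^{-K/2}$. Since $1-p/2=p\delta$,
$$\max_i[u_i]_w\le m^{p\delta}w(k\ell)^p,\qquad [u_0^nu_1\cdots u_K]_v\ge2^{-Kp/2}m^{Kp\delta}v(nx)^p .$$
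As $m^K\asymp x$, inequality \eqref{product} yields $\mathrm C(\delta(1-1/K),\eps)$. Here $K$ is arbitrary.
\end{proof}

For $p>2$ we apply \eqref{product} with $n=0$, $K=2$, $u_0=1$, $u_1=\varrho_m$ and $u_2(z)=z^{m-1}\varrho_m(1/z)$. The coefficient of $z^{m-1}$ in $u_1u_2$ is $1/2$. Hence $L^p_w\gives L^p_v$ implies
\begin{equation}\label{large}
v\big((m-1)\ell\big)\le C\big(1+m^{-\delta}w(m\ell)\big),\qquad m=1,2,4,\dots
\end{equation}

\begin{proof}[Proof of necessity in Theorem~\ref{th:power}(i)]
For $p\le2$, Theorem~\ref{th:general}(ii) gives $t\le s-\delta$. For $p>2$ and $t>0$, the same follows from \eqref{large}. This also settles part (ii) for $p=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noloss}]
Sufficiency follows from Theorem~\ref{th:l2} and from $\gamma\in L^2\cap L^\infty$. For the converse let $v=w$. If $p<2$, then $\mathrm C(\alpha,\eps)$ fails for every $\alpha>0$, already at $n=1$. If $p=2$, then $\mathrm C(0,\eps)$ at $n=2$ says that $w$ is doubling. If $p>2$, then \eqref{large} and $w(m\ell)\le w(\ell)w((m-1)\ell)$ show that $w$ is bounded.
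\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subexp}]
Put $\beta'=\beta/(1+\beta)$. Then $(nx)^{\beta'}=n^{\beta'}(x^\beta)^{1-\beta'}\le n+x^\beta$. So $\mathrm C(\Delta,\eps)$ holds for $\mu=\min(\eps,\lambda/2)$, and Theorem~\ref{th:general}(i) applies.

Conversely, suppose that $\mathrm C(0,\eps)$ holds for all $\eps>0$ with a fixed $\mu>0$. Take $n=\lceil\Theta x^\beta\rceil$ and let $x\to\infty$. This gives $\mu\Theta^{\beta'}\le\eps\Theta+\lambda$ for all $\eps,\Theta>0$, which is impossible.
\end{proof}

\remark
To contradict $L^1_w\gives L^1_w$ we need \eqref{product} only for $n=1$ and $K=2$, and for this any $r\in(0,1)$ will do. The frames in Lemma~\ref{lem:transfer} have bounds $(1-r)^2$ and $(1+r)^2$. Hence there are counterexamples with $B/A$ arbitrarily close to one.

\section{Irrational lattices and Hadamard matrices}\label{s:irr}

It remains to prove necessity in Theorem~\ref{th:power}(ii) for $p\ne2$. Throughout this section $ab$ is irrational and we assume $L^p_s\gives L^p_t$. Lemma~\ref{lem:transfer}(ii) now lets us use arbitrary matrices, not only Toeplitz matrices, and this doubles the loss. Passing to an equivalent quantity, we write
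$$[Y]_s=\frac1N\sum_{x,y=0}^{N-1}|Y_{xy}|^p(1+|x-y|)^{sp}.$$

\begin{lemma}\label{lem:chain}
For every $\eps>0$ there is a constant $C_\eps$ such that, for all $K,N$ and all $N\times N$ contractions $Y_1,\dots,Y_K$,
$$[Y_K\cdots Y_1]_t\le C_\eps e^{\eps K}\big(1+\max_i[Y_i]_s\big).$$
\end{lemma}

\begin{proof}
Let $X$ be the matrix of size $(K+1)N$ which has the entry $(Y_i)_{xy}$ at the position $((K+1)x+i,\ (K+1)y+i-1)$, and zeros elsewhere. Up to a permutation of the indices it is a block shift, hence a contraction, and $[X]_s\le(K+1)^{sp}\max_i[Y_i]_s$.

The matrix $(I-rX)^{-1}$ has the entry $r^K(Y_K\cdots Y_1)_{xy}$ at $((K+1)x+K,\ (K+1)y)$. These two indices differ by at least $|x-y|$. Thus
$$[(I-rX)^{-1}]_t\ge(K+1)^{-1}r^{Kp}[Y_K\cdots Y_1]_t .$$
Apply Lemma~\ref{lem:transfer}(ii) with $r$ close to one.
\end{proof}

Our test matrices come from the factorization behind the fast Walsh--Hadamard transform. Let $N$ be a power of two, and write the indices in binary form, digit $k$ being the coefficient of $2^{k-1}$. An {\em $l$-block} is a set of indices $[i2^l,(i+1)2^l)$.

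Let $H_{k,l}$ be the tensor product of the matrices $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ on the digits $k+1,\dots,l$ with the identity on the other digits. Put $H_l=H_{0,l}$. These matrices are symmetric and unitary, they commute, and $H_{k,k}=I$. Let $\Pi_k^z$ be the projection onto the indices $x\equiv z\pmod{2^k}$. It commutes with $H_{k',l}$ for $k'\ge k$.

Each row of $H_{k,l}$ has $2^{l-k}$ nonzero entries of modulus $2^{-(l-k)/2}$, all within one $l$-block. Hence
\begin{equation}\label{cost}
[\Pi_j^zH_{k,l}]_s\le2^{-j+(l-k)+lsp}.
\end{equation}
For $d\le m$, the matrix $H_d\Pi_d^zH_m$ is the product of $H_d\Pi_d^zH_d$ and $H_{d,m}$, which act on disjoint sets of digits. Therefore
\begin{equation}\label{flat}
|(H_d\Pi_d^zH_m)_{xy}|=\begin{cases}2^{-(m+d)/2}&\text{if $x,y$ lie in a common $m$-block,}\\0&\text{otherwise.}\end{cases}
\end{equation}

We suppose that $t>s-2\delta$ and $t\ge t_0$, and derive a contradiction. Note that $L^p_s\gives L^p_t$ persists if $s$ is increased or $t$ is decreased.

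\subsection{The case $p<2$}

Here a product of sparse matrices will be spread out.

\medskip\noindent
{\bf Large $s$: $s\ge1/p$.}
Let $N=2^m$. The matrix $V=\Pi_m^0H_m$ is the product of the factors $\Pi_l^0H_{l-1,l}$, $1\le l\le m$, with $l$ increasing from right to left. By \eqref{cost} each factor has $[\,\cdot\,]_s\le2\cdot2^{m(sp-1)}$. All entries of $V^*V$ equal $2^{-m}$, so $[V^*V]_t\ge c\,2^{m(1-p+tp)}$. Lemma~\ref{lem:chain} with $K=2m$ gives $1-p+tp\le sp-1$. This means $t\le s-2\delta$, a contradiction.

\medskip\noindent
{\bf Small $s$: $s<1/p$.}
Since $t\ge0>-\delta$, we may assume $s>0$. To include the endpoint $t=t_0$ we superpose many scales. Fix
$$\eta=\min\Big(sp,\frac{1-sp}2\Big)\quad\text{and an integer}\quad\Gamma\ge\frac2{1-sp}.$$
Let $J=2^\lambda$ be large and $N=2^{2J}$. Put $k_1=\Gamma\lambda$ and $k_0=k_1-\lambda$, so that $k_0\ge spk_1$. For $0\le j<J$ put
$$m_j=J+j,\qquad d_j=\lceil sp\,m_j\rceil+\lambda,\qquad z_j=j2^{k_0}.$$
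For large $J$ we have $k_1<d_j<m_j$. We factor three kinds of matrices, always with $l$ increasing from right to left, and estimate the factors by \eqref{cost}.

(a) $V=\Pi_{k_0}^0H_{k_1}$ is the product of the matrices $\Pi^0_{\min(l,k_0)}H_{l-1,l}$, $1\le l\le k_1$. Each has $[\,\cdot\,]_s\le2$.

(b) $G_j=\Pi_{d_j}^{z_j}H_{k_1,d_j}$ is the product of the matrices $\Pi_l^{z_j}H_{k,l}$, where $[k,l]$ runs through a partition of $[k_1,d_j]$ with $l-k\le1+\eta k$. Each has
$$[\,\cdot\,]_s\le2\cdot2^{-l(1-sp-\eta)}\le2\cdot2^{-k_1(1-sp)/2}\le2/J .$$

(c) $F_j=\Pi_{d_j}^{z_j}H_{d_j,m_j}$ is the product of the matrices $\Pi_{d_j}^{z_j}H_{k,l}$, where $[k,l]$ runs through a partition of $[d_j,m_j]$ with $l-k\le1+\eta(m_j-l)$. Each has
$$[\,\cdot\,]_s\le2\cdot2^{-d_j+sp\,m_j}\le2/J .$$

The lengths allowed in (b) and (c) grow geometrically, so $O(\log J)$ intervals suffice. By adding factors $\Pi^{z_j}_{d_j}$ we make their number independent of $j$.

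Every factor $Y$ in (b) and (c) satisfies $Y=\Pi_{k_1}^{z_j}Y\Pi_{k_1}^{z_j}$, and the projections $\Pi_{k_1}^{z_j}$ are mutually orthogonal. So the sum over $j$ of corresponding factors is a contraction with $[\,\cdot\,]_s\le2$, and products of such sums have no cross terms. Consequently, for any signs $\epsilon_j$, the matrix
$$Z=V^*\Big(\sum_j\epsilon_jG_j^*F_jG_j\Big)V=\sum_j\epsilon_j\,H_{d_j}\Pi_{d_j}^{z_j}H_{m_j}$$
is a product of $O(\log J)$ contractions with $[\,\cdot\,]_s\le2$. In the last equality we used $G_jV=\Pi_{d_j}^{z_j}H_{d_j}$. By Lemma~\ref{lem:chain}, $[Z]_t\le C_\eps J^\eps$ for every $\eps>0$.

For a lower bound, let $\Omega_j$ be the set of pairs $(x,y)$ whose highest differing digit is $m_j$ and for which $|x-y|\ge2^{m_j-1}$. These sets are disjoint, and $\Omega_j$ has at least $N2^{m_j-2}$ elements. Choose the signs at random. By Jensen's inequality and \eqref{flat}, the mean of $|Z_{xy}|^p$ is at least $2^{-(m_j+d_j)p/2}$ on $\Omega_j$. The inequality $t\ge t_0$ reads $1+tp-p/2\ge sp^2/2$. So for some choice of signs
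$$[Z]_t\ge c\sum_j2^{m_j(1+tp)-(m_j+d_j)p/2}\ge c\sum_j2^{(sp\,m_j-d_j)p/2}\ge c'J^{1-p/2}.$$
This is a contradiction for large $J$.

\subsection{The case $p>2$}

Here the roles are reversed: a product of spread out matrices will be sparse. Let $K\ge1$ and $d<m$, put $k_i=\lceil id/K\rceil$, and let $\Sigma_m$ be the permutation matrix that flips digit $m$. Let $U_0,\dots,U_{2K+2}$ be the list of unitaries
$$H_{k_0},\ H_{k_1},\ \dots,\ H_{k_K},\ H_m,\ \Sigma_mH_{k_K},\ \dots,\ \Sigma_mH_{k_1},\ \Sigma_mH_{k_0},$$
and put $Y_i=U_i\Pi_d^zU_{i-1}^*$. The product telescopes:
\begin{equation}\label{tele}
Y_{2K+2}\cdots Y_1=\Sigma_m\Pi_d^z,\qquad [\Sigma_m\Pi_d^z]_t\ge2^{-d+(m-1)tp}.
\end{equation}

The two {\em middle} factors $Y_{K+1}$ and $Y_{K+2}$ have entries of the moduli given in \eqref{flat}. Every other factor equals $H_l\Pi_d^zH_k$ or its transpose, with $k\le l\le d$ and $l-k\le d/K+1$. In each $d$-block this matrix has $2^{k+l}$ nonzero entries of modulus $2^{-(k+l)/2}$, all within one $l$-block. With $\omega=\max(0,sp+2-p)$, these {\em outer} factors therefore satisfy
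\begin{equation}\label{outer}
[Y_i]_s\le2^{-d+(k+l)(1-p/2)+lsp}\le C\,2^{d(\omega-1+p/K)} .
\end{equation}

\medskip\noindent
{\bf Large $t$: $t>1/p$.}
Since $s<t+2\delta$, we have $\omega<tp$. Fix $K$ with $\omega+p/K<tp$. Take $N=2^m$, $d=m-1$ and $z=0$. The middle factors have $[Y_i]_s\le C2^{m(sp+1-p)}\le C2^{m(\omega-1)}$. Lemma~\ref{lem:chain}, \eqref{tele} and \eqref{outer} give
$$2^{m(tp-1)}\le C\big(1+2^{m(\omega-1+p/K)}\big),$$
which is false for large $m$.

\medskip\noindent
{\bf Small $t$: $0<t\le1/p$.}
The inequality $t\ge t_0$ means $s\le pt/2+\delta$. If $t=1/p$, then $s<t+2\delta=pt/2+\delta$, so we can decrease $t$ slightly. After increasing $s$ we may thus assume
$$0<t<1/p,\qquad s=pt/2+\delta .$$
Then $\omega<1$, and we fix $K$ with $\omega+p/K<1$. Let $J=2^\lambda$ be large and $N=2^{2J}$. For $0\le j<J$ perform the above construction with
$$m=m_j=J+j,\qquad d=d_j=\lceil tp\,m_j+2\lambda/p\rceil,\qquad z=j .$$
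Call the resulting matrices $U_i^{(j)}$ and $Y_i^{(j)}$. For large $J$ we have $K\lambda\le d_j<m_j$.

The range of $U_i^{(j)}\Pi_{d_j}^j$ lies in that of $\Pi_\lambda^j$ if $i=0$ or $i=2K+2$, and in that of $H_\lambda\Pi_\lambda^j$ otherwise. For fixed $i$ these ranges are therefore mutually orthogonal. Hence $Y_i=\sum_jY_i^{(j)}$ is a partial isometry, and the product $Z=Y_{2K+2}\cdots Y_1$ equals $\sum_j\Sigma_{m_j}\Pi_{d_j}^j$. The terms of this sum have disjoint supports, so by \eqref{tele}
$$[Z]_t\ge c\sum_j2^{tp\,m_j-d_j}\ge c'J^{1-2/p}.$$

On the other hand, all $[Y_i]_s$ are bounded independently of $J$. For the outer factors this follows from \eqref{outer} and $d_j\ge tpJ$, which give $[Y_i]_s\le CJ^p2^{-cJ}$. For the middle factors put $e_j=2^{-(m_j+d_j)/2}$, so that $e_{j+1}\le2^{-1/2}e_j$. By \eqref{flat} we have $|(Y_i)_{xy}|\le Ce_j$, where $j$ is the least index such that $x$ and $y$ lie in a common $m_j$-block; the entry vanishes if there is no such index. Since $1+sp-p/2=tp^2/2$,
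$$[Y_i]_s\le C\sum_j2^{m_j(1+sp)}e_j^p=C\sum_j2^{(tp\,m_j-d_j)p/2}\le C\sum_jJ^{-1}=C .$$
This contradicts Lemma~\ref{lem:chain} as $J\to\infty$. The proof of Theorem~\ref{th:power} is complete. \qed

\remark
All positive statements above hold for the tight window $\tilde g$ as well, by the same proofs, whereas the counterexamples concern $\gamma$ only. We have not treated $p=\infty$. For $p\ne2$ and completely general pairs of weights, a gap remains between the two parts of Theorem~\ref{th:general}.

\end{document}
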